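\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={6in,9in}]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{\sc A direct Galerkin proof of existence for a fluid-elastic
structure interaction problem with Navier slip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Muha and \v{C}ani\'c on the local
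existence of weak solutions to the two-dimensional Navier--Stokes equations
coupled, through the Navier slip condition, to an elastic shell that moves
both normally and tangentially. An explicit operator, affine in the
displacement, turns incompressibility and the matching of normal velocities
into constraints that do not depend on the solution. The fully coupled
problem then has an ordinary Galerkin approximation, and Hopf's argument gives
compactness. The proof has one approximation parameter. It needs no time
discretization, regularization, penalty, fixed point in the geometry, or
compactness theorem for moving domains.
\end{abstract}

\section{Introduction}

We consider a viscous incompressible fluid in a planar domain, one side of
which is a clamped elastic shell. The shell has no viscosity and may be
displaced in both directions. The fluid cannot cross it, but may slide along
it against friction. This is the Navier slip condition, which is used to model
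rough walls and bodies close to contact. The resulting fluid-structure
interaction (FSI) problem is a moving boundary problem in which the admissible
velocities depend on the unknown displacement.

For the no-slip condition, weak solutions were constructed in
\cite{CDEG,G,LR,MC13}, among other works. The problem with slip was introduced
by Muha and \v{C}ani\'c \cite{MC16}, whose existence proof is based on time
discretization and operator splitting. Its compactness step uses an estimate
of time shifts which, in the arXiv version, is obtained by bounding the square
of a sum of increments by the sum of their squares. The same authors later
treated the problem with a general compactness theorem for time-discrete
sequences in solution-dependent spaces \cite{MC19}. To apply that theorem one
constructs common test spaces for neighboring time levels, approximation
operators between the spaces, and a uniform Ehrling inequality. These two
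papers are the closest to the present one.

Tawri \cite{T} solved a stochastic version of the problem, again by splitting
but with another compactness argument, and Liu, Liu and Yu \cite{LLY} studied
layered structures. M\^indril\u{a} and Roy \cite{MR} treat slip along a
radially displaced shell in three dimensions. They work in the framework of
\cite{LR}, where the problem is regularized and linearized and the coupling is
recovered by a fixed point. Slip along viscoelastic bulk solids is studied in
\cite{CKS}, and contact in finite time in \cite{TW}.

Here we reprove the theorem of \cite{MC16}, with the same geometry, boundary
conditions and data, by a single Galerkin approximation. Let $K_\eta$ be the
space of pairs of fluid and structure velocities that are admissible at the
displacement $\eta$. We write down an isomorphism
\[
\Pi_\eta=I+\Lambda(\eta):K_\eta\to K_0
\]
in which $\Lambda$ is \emph{linear} and \emph{compact} as a function of
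$\eta$. By linearity, the time derivative of $\Pi_\eta$ is
$\Lambda(\partial_t\eta)$. One integration by parts shows that this operator
is defined, and still depends compactly on its argument, when
$\partial_t\eta$ is only square integrable, which is what the energy gives.
The operator $\Pi_\eta^{-1}$ then supplies the Galerkin basis, the test
functions for the compactness argument, and the approximation of an arbitrary
test function. We never need strong $L^2$ convergence of the structure
velocity, or regularity beyond the energy class.

Several ingredients are borrowed. Galerkin bases transported by the Piola
transform appear in \cite{CDEG,LR,MSp}, combined there with a fixed point in
the geometry. A construction by the classical Galerkin method for a
two-dimensional no-slip model is due to Guidorzi, Padula and Plotnikov
\cite{GPP}. Lifting a boundary velocity by a stream function is standard (see
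\cite{GH}), as is correcting its flux by a fixed bump (see \cite{LR,MS}).
Extension by averaging goes back to Gagliardo \cite{Ga}, and the compactness
argument is that of Hopf \cite{H}. Our contribution is the operator $\Pi_\eta$
with the properties in Proposition~\ref{P}, and the reduction of the existence
proof to them. No lemma from the FSI literature is used. Apart from textbook
facts we quote only Grisvard's regularity theorem for the Laplacian, which is
needed because the weak formulation in \cite{MC16} involves a harmonic
extension.

\section{Problem description}

Let $\Omega\subset\R^2$ be a polygon with interior angles at most $\pi$, so
that $\Omega$ is convex, and let $\Gamma_0,\dots,\Gamma_m$ be its faces. We
choose coordinates $(z,r)$ with $\Omega\subset\{r>0\}$ and
$\Gamma=\Gamma_0=(0,L)\times\{0\}$. The face $\Gamma$ is elastic and
$\Sigma=\partial\Omega\setminus\Gamma$ is rigid. The displacement of $\Gamma$
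is $\eta(t,\cdot)\in H^2_0(\Gamma)^2$ and its velocity is $v=\partial_t\eta$.
The fluid fills the domain $\Omega^\eta(t)$ bounded by $\Sigma$ and
$\Gamma^\eta(t)=(\id+\eta(t))(\Gamma)$. We write $a^\perp=(a_2,-a_1)$,
$\nabla^\perp=(\partial_r,-\partial_z)$, and
\[
N^\eta=(e_1+\partial_z\eta)^\perp,\qquad S^\eta=|N^\eta|,\qquad
\nu^\eta=N^\eta/S^\eta,\qquad \tau^\eta=(e_1+\partial_z\eta)/S^\eta .
\]
Thus $\nu^\eta$ is the outer unit normal, and $N^0=(0,-1)$.

\medskip\noindent{\bf The fluid.} With $D(u)$ the symmetric gradient and
$\sigma=-pI+2\mu D(u)$,
\begin{equation}\label{NS}
\rho_F(\partial_tu+(u\cdot\nabla)u)=\nabla\cdot\sigma,\qquad
\nabla\cdot u=0\qquad\text{in }\Omega^\eta(t).
\end{equation}
The rigid faces are divided into four classes, any of which may be empty:
\begin{equation}\label{BC}
\begin{array}{lll}
u\cdot\tau=0,& p+\frac{\rho_F}2|u|^2=P_i&\text{on }\Gamma_i,\ i\in I,\\[2pt]
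u=0&&\text{on }\Gamma_i,\ i\in II,\\[2pt]
u\cdot\nu=0,& u\cdot\tau+\alpha_i\,\sigma\nu\cdot\tau=0
 &\text{on }\Gamma_i,\ i\in III,\\[2pt]
u\cdot\nu=0,& \partial_\nu u_\tau=0&\text{on }\Gamma_i,\ i\in IV.
\end{array}
\end{equation}

\noindent{\bf The structure and the coupling.} Let
$\cL_e:H^2_0(\Gamma)^2\to H^{-2}(\Gamma)^2$ be linear, bounded and symmetric,
with $\langle\cL_e\eta,\eta\rangle\ge c\|\eta\|_{H^2}^2$ for some $c>0$. With
$u$ and $\sigma$ evaluated on $\Gamma^\eta(t)$, we require
\begin{equation}\label{shell}
\rho_Sh\,\partial_tv+\cL_e\eta=-S^\eta\sigma\nu^\eta,\qquad
(v-u)\cdot\nu^\eta=0,\qquad
(v-u)\cdot\tau^\eta=\alpha\,\sigma\nu^\eta\cdot\tau^\eta .
\end{equation}

\noindent{\bf The data.} The initial values of $(u,\eta,v)$ are
$(u_0,\eta_0,v_0)$. The pressures enter through the functional
$\langle R,q\rangle=-\sum_{i\in I}\int_{\Gamma_i}P_i\,q\cdot\nu$. We shall use
only that
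\begin{equation}\label{R}
R\in L^2(0,\infty;(H^1(\Omega)^2)'),\qquad
\langle R,q\rangle\text{ depends only on }q|_\Sigma .
\end{equation}
In \cite{MC16} the same integrability is assumed on a domain containing all
the $\Omega^\eta(t)$. That implies \eqref{R}, since functions in $H^1(\Omega)$
extend to the plane.

\section{Weak formulation}

\subsection{The formal energy balance}

The energy and the dissipation are
\begin{align*}
E&=\frac{\rho_F}2\|u\|^2_{L^2(\Omega^\eta)}
 +\frac{\rho_Sh}2\|v\|^2_{L^2(\Gamma)}+\frac12\langle\cL_e\eta,\eta\rangle,\\
\cD&=2\mu\|D(u)\|^2_{L^2(\Omega^\eta)}
 +\frac1\alpha\|u_\tau-v_\tau\|^2_{L^2(\Gamma^\eta)}
 +\sum_{i\in III}\frac1{\alpha_i}\|u_\tau\|^2_{L^2(\Gamma_i)} ,
\end{align*}
and $E_0$ is the energy of the initial data. Smooth solutions satisfy
$E'+\cD=\langle R,u\rangle$. Let $V$ consist of the fields in $H^1(\Omega)^2$
that satisfy the conditions in the first column of \eqref{BC}. Pairs of fluid
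and structure velocities will belong to the Hilbert spaces
$X\subset Y\subset H\subset Y'$, where
\[
\begin{array}{ll}
X=V\times H^2_0(\Gamma)^2,& Y=H^1(\Omega)^2\times L^2(\Gamma)^2,\\[3pt]
H=L^2(\Omega)^2\times L^2(\Gamma)^2,\qquad&
Y'=(H^1(\Omega)^2)'\times L^2(\Gamma)^2 .
\end{array}
\]

\subsection{Construction and regularity of the ALE mappings}

We use two Arbitrary Lagrangian Eulerian (ALE) mappings from $\Omega$ to the
fluid domain. The proof is carried out with an explicit one, which is the
identity near the rigid faces. The theorem is stated with the harmonic one of
\cite{MC16}. Functions on $\Gamma$ are always extended by zero.

\medskip\noindent{\bf The explicit extension.} Let $\varrho(z)=\kappa z(L-z)$
on $\Gamma$, with $\kappa>0$ so small that the lens
$\{0<z<L,\ 0<r\le\varrho(z)\}$ lies in $\Omega$. Fix $\chi\in C^\infty(\R)$
equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$. Put
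\[
\cE\zeta(z,r)=\chi\Big(\frac r{\varrho(z)}\Big)\int_0^1\zeta(z+sr)\,ds
\]
in the lens, and $\cE\zeta=0$ in the rest of $\Omega$.

\begin{lemma}\label{ext}
The operator $\cE:H^k_0(\Gamma)\to W^{k,3}(\Omega)$ is compact for $k=0,1,2$,
where $H^0_0=L^2$, and $|\cE\zeta|\le Cr^{-1/2}\|\zeta\|_{L^2}$. If
$\zeta\in H^2_0(\Gamma)$, then $\cE\zeta=\zeta$ on $\Gamma$, both $\cE\zeta$
and $\nabla\cE\zeta$ vanish on $\Sigma$, and
$\|\nabla\cE\zeta\|_{L^\infty}\le C\|\zeta'\|_{L^\infty}$.
\end{lemma}

\begin{proof}
An average $\bar f(z,r)=\int_0^1s^lf(z+sr)\,ds$, $l\ge0$, satisfies
\begin{equation}\label{avg}
|\bar f|\le Cr^{-1/2}\|f\|_{L^2},\qquad
\|\bar f(\cdot,r)\|_{L^2(\R)}\le\|f\|_{L^2}.
\end{equation}
Hence $\int|\bar f(z,r)|^{7/2}dz\le Cr^{-3/4}\|f\|_{L^2}^{7/2}$, and so
$\|\bar f\|_{L^{7/2}(\Omega)}\le C\|f\|_{L^2}$.

A derivative of order $k$ of $\cE\zeta$ consists of the cutoff times such an
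average of $\zeta^{(k)}$, and of terms in which $j\ge1$ derivatives fall on
the cutoff. These $j$ derivatives are $O(\varrho^{-j})$. The boundary
conditions give $|\zeta^{(k-j)}|\le C\varrho^{j-1/2}\|\zeta\|_{H^k}$, and
$\varrho(z+sr)\le C\varrho(z)$ in the lens. So the latter terms are at most
$C\varrho^{-1/2}\|\zeta\|_{H^k}$. The integral of $\varrho^{-7/4}$ over the
lens is $\int_0^L\varrho^{-3/4}<\infty$. Thus $\cE:H^k_0\to W^{k,7/2}$ is
bounded.

At each point of $\Omega$, each of these expressions is a bounded linear
functional of $\zeta\in H^k_0$. Along a weakly null sequence they therefore
tend to zero pointwise. Being bounded in $L^{7/2}$, they tend to zero in
$L^3$. This proves compactness. The statements about traces follow from the
formula, and the last bound from $|\zeta|\le C\varrho\|\zeta'\|_{L^\infty}$.
\end{proof}

\noindent{\bf The harmonic extension.} Let $\cH\zeta$ be harmonic in $\Omega$,
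equal to $\zeta$ on $\Gamma$ and to $0$ on $\Sigma$. We quote the following
from \cite[Sections 4.4 and 5.1]{Gr}. \emph{For a convex polygon there is
$p\in(2,3]$ such that a harmonic function whose boundary values are
continuous, and of class $W^{2-1/p,p}$ on each maximal segment of the
boundary, belongs to $W^{2,p}$, with the corresponding estimate.} Since
$H^{11/6}\subset W^{2-1/p,p}$ in one dimension,
\[
\|\cH\zeta\|_{C^1(\overline\Omega)}\le C\|\zeta\|_{H^{11/6}(\Gamma)},\qquad
\zeta\in H^2_0(\Gamma).
\]
By the maximum principle, $|\cH\zeta|$ is at most the Poisson integral of
$|\zeta|$ in $\{r>0\}$, which also obeys \eqref{avg}. So $\cH$, like $\cE$, is
bounded from $L^2(\Gamma)$ to $L^3(\Omega)$, and
$|\cH\zeta|\le Cr^{-1/2}\|\zeta\|_{L^2}$.

\medskip\noindent{\bf The mappings.} Let $A_\eta$ be either $\id+\cE\eta$ or
$\id+\cH\eta$, and let $F=\nabla A_\eta$. Fix $\delta>0$ so small that
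$|\partial_z\eta|\le\frac12$ and, for both mappings, $|F-I|\le\frac12$ in
operator norm whenever $\eta$ belongs to
\[
\cO=\{\eta\in H^2_0(\Gamma)^2:\|\eta\|_{H^{11/6}}\le\delta\}.
\]
As $\Omega$ is convex, $|A_\eta(x)-A_\eta(y)|\ge\frac12|x-y|$. Hence $A_\eta$
is a $C^1$ diffeomorphism of $\overline\Omega$ onto $\overline{\Omega^\eta}$,
with $J=\det F\ge\frac14$. It fixes $\Sigma$, so the norms of $R$ in
$H^1(\Omega)'$ and $H^1(\Omega^\eta)'$ are uniformly equivalent.

From now on fluid fields are pulled back to $\Omega$ by $A_\eta$. We write
$\nabla^\eta u=\nabla u\,F^{-1}$, and $D^\eta(u)$ for its symmetric part.
Since $|\nabla^\eta u-\nabla u|\le C\delta|\nabla u|$, we may decrease
$\delta$ so that Korn's inequality on $\Omega$ gives
\begin{equation}\label{korn}
\|u\|_{H^1}\le C\big(\|D^\eta(u)\|_{L^2}+\|u\|_{L^2}\big),\qquad
u\in V,\ \eta\in\cO .
\end{equation}
If $V$ contains no nonzero rigid motion, the same argument gives \eqref{korn}
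without the last term.

The ALE velocity $w=\partial_tA_\eta$ is $\cE v$ or $\cH v$. In both cases
\begin{equation}\label{w}
\|w\|_{L^3(\Omega)}\le C\|v\|_{L^2},\qquad |w|\le Cr^{-1/2}\|v\|_{L^2}.
\end{equation}
When $w\in H^1(\Omega)^2$, the divergence theorem on $\Omega^\eta$ gives
\begin{equation}\label{green}
\int_\Omega J(\nabla^\eta\cdot w)f
=\int_\Gamma(v\cdot N^\eta)f\,dz-\int_\Omega J\,w\cdot\nabla^\eta f,\qquad
f\in W^{1,3/2}(\Omega).
\end{equation}
The right side is continuous in $v\in L^2(\Gamma)^2$, and for such $v$ it
defines the left side. A product of two functions in $H^1(\Omega)$ is an
admissible $f$.

\subsection{The weak ALE formulation}

For $\eta\in\cO$ let
\[
K_\eta=\{(q,\psi)\in X:\ \nabla^\eta\cdot q=0\text{ in }\Omega,\quad
(q-\psi)\cdot N^\eta=0\text{ on }\Gamma\}.
\]
For $U=(u,v)$ and $Q=(q,\psi)$ put
\begin{align*}
m_\eta(U,Q)&=\rho_F\int_\Omega J\,u\cdot q+\rho_Sh\int_\Gamma v\cdot\psi,\\
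a_\eta(U,Q)&=2\mu\int_\Omega J\,D^\eta(u):D^\eta(q)
+\frac1\alpha\int_\Gamma(u-v)_{\tau^\eta}(q-\psi)_{\tau^\eta}S^\eta
+\sum_{i\in III}\frac1{\alpha_i}\int_{\Gamma_i}u_\tau q_\tau ,
\end{align*}
and let $U_0=(u_0\circ A_{\eta_0},v_0)$.

\begin{definition}[Weak solution]\label{def}
Let $\eta\in W^{1,\infty}(0,T;L^2(\Gamma)^2)\cap L^\infty(0,T;H^2_0(\Gamma)^2)$
take values in $\cO$, with $\eta(0)=\eta_0$. Let
$u\in L^\infty(0,T;L^2(\Omega)^2)\cap L^2(0,T;V)$ satisfy
$\nabla^\eta\cdot u=0$ and $(u-v)\cdot N^\eta=0$, where $v=\partial_t\eta$.
The pair $(u,\eta)$ is a weak solution of \eqref{NS}--\eqref{shell} if
$U=(u,v)$ satisfies
\begin{multline}\label{weak}
\frac{\rho_F}2\int_0^T\!\!\int_\Omega J\Big(((u-w)\cdot\nabla^\eta)u\cdot q
-((u-w)\cdot\nabla^\eta)q\cdot u-(\nabla^\eta\cdot w)\,u\cdot q\Big)\\
+\int_0^T\Big(a_\eta(U,Q)+\langle\cL_e\eta,\psi\rangle
-m_\eta(U,\partial_tQ)\Big)
=\int_0^T\langle R,q\rangle+m_{\eta_0}(U_0,Q(0))
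\end{multline}
for all
$Q=(q,\psi)\in C([0,T];X)\cap H^1(0,T;L^{6/5}(\Omega)^2\times L^2(\Gamma)^2)$
with $Q(t)\in K_{\eta(t)}$ for every $t$ and $Q(T)=0$.
\end{definition}

\begin{remark}
For the harmonic mapping, \eqref{weak} is the identity of
\cite[Definition 1]{MC16}, with the densities restored in the initial terms.
Our test class contains the one used there, which requires
$Q\in C^1_c([0,T);X)$. We take $\tau^\eta$ of unit length; omitting the
normalization changes the friction term by the factor $(S^\eta)^2$ and does
not affect the proof. In \cite{MC16} the term with $\nabla^\eta\cdot w$ is
read as an ordinary integral, on the basis of extra regularity of
$\partial_t\eta$ derived from the time-shift estimate mentioned above. That
regularity is not part of the theorem, and we neither use nor prove it.
Formula \eqref{green} agrees with the ordinary integral whenever $w\in H^1$.
\end{remark}

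By \eqref{green}, the identity \eqref{weak} is equivalent to
\begin{equation}\label{weak2}
\int_0^T\big(m_\eta(U,\dot Q)+\cF_\eta(U,Q)\big)\,dt+m_{\eta_0}(U_0,Q(0))=0,
\end{equation}
where $\dot Q=(\dot q,\partial_t\psi)$,
$\dot q=\partial_tq-(w\cdot\nabla^\eta)q$, and
\begin{multline*}
\cF_\eta(U,Q)=\frac{\rho_F}2\int_\Omega J\big((u\cdot\nabla^\eta)q\cdot u
-(u\cdot\nabla^\eta)u\cdot q\big)
+\frac{\rho_F}2\int_\Gamma(v\cdot N^\eta)\,u\cdot q\\
-a_\eta(U,Q)-\langle\cL_e\eta,\psi\rangle+\langle R,q\rangle .
\end{multline*}

\begin{lemma}[Change of ALE mapping]\label{frame}
The weak solutions for the two mappings are the same when regarded as fields
on $\Omega^\eta(t)$.
\end{lemma}

\begin{proof}
Call the mappings $A$ and $\tilde A$, and let
$\Psi(t)=A(t)^{-1}\circ\tilde A(t)$. By interpolation
$\eta\in C([0,T];H^{11/6})$. So $\Psi$ and its inverse belong to
$C([0,T];C^1(\overline\Omega))$, and they fix $\partial\Omega$. Composition
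with $\Psi$ therefore preserves traces and the spaces $L^\infty(0,T;L^2)$,
$L^2(0,T;H^1)$ and $C([0,T];H^1)$. It carries the constraints for $A$ to those
for $\tilde A$.

By the pointwise bound in \eqref{w}, the map $(t,x)\mapsto(t,A(t,x))$ is
locally bi-Lipschitz on $(0,T)\times\Omega$, and likewise for $\tilde A$. The
chain rule for Sobolev functions shows that $\dot q$ is the pull-back of the
time derivative of the field $q\circ A^{-1}$ on the moving domain. Also
$(w\cdot\nabla^\eta)q\in L^\infty(0,T;L^{6/5})$ by \eqref{w}. Hence the
condition $\partial_tq\in L^2(0,T;L^{6/5})$ is equivalent to
$\dot q\in L^2(0,T;L^{6/5})$, which does not depend on the mapping. So the test
classes correspond. Finally, each term of \eqref{weak2} is either a boundary
term or an integral over $\Omega^\eta(t)$ of quantities independent of the
mapping.
\end{proof}

\section{Main result}

\begin{theorem}[Main result]\label{main}
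Let $\rho_F,\rho_S,h,\mu,\alpha$ and the $\alpha_i$ be positive, and let $R$
satisfy \eqref{R}. Let $\eta_0\in H^2_0(\Gamma)^2$ with
$\|\eta_0\|_{H^{11/6}}\le\delta/2$, and let $u_0\in L^2(\Omega^{\eta_0})^2$ and
$v_0\in L^2(\Gamma)^2$. Then there are $T\in(0,1]$ and a weak solution on
$(0,T)$, for the harmonic ALE mapping, such that
\begin{equation}\label{EI}
E(t)+\int_0^t\cD\le E_0+\int_0^t\langle R,u\rangle,\qquad 0\le t\le T .
\end{equation}
Consequently, for every $\varepsilon>0$ and $0\le t\le T$,
\begin{multline}\label{EI2}
\frac12\Big(\rho_F\|u(t)\|^2_{L^2(\Omega^\eta)}
+\rho_Sh\|\partial_t\eta(t)\|^2_{L^2(\Gamma)}+c\|\eta(t)\|^2_{H^2(\Gamma)}\Big)
+\mu\int_0^t\|D(u)\|^2_{L^2(\Omega^\eta)}\\
+\int_0^t\Big(\frac1\alpha\|u_\tau-\partial_t\eta_\tau\|^2_{L^2(\Gamma^\eta)}
+\sum_{i\in III}\frac1{\alpha_i}\|u_\tau\|^2_{L^2(\Gamma_i)}\Big)
\le(1+\varepsilon)E_0+C_\varepsilon\|R\|^2_{L^2(0,T;(H^1)')},
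\end{multline}
where $C_\varepsilon$ depends only on $\varepsilon$, the geometry and the
parameters. If $R=0$, or if $V$ contains no nonzero rigid motion, one may take
$\varepsilon=0$.
\end{theorem}

The compatibility conditions imposed on $u_0$ and $v_0$ in \cite{MC16} are not
needed for this statement.

\begin{remark}
In \cite{MC16} the estimate is displayed with the three suprema in time taken
separately and added to the total dissipation. By \eqref{EI2}, that sum is at
most four times the right side of \eqref{EI2}. In that form a factor in front
of $E_0$ is necessary, although none is printed there. Indeed, take $R=0$,
$\eta_0=v_0=0$, and a nonzero solenoidal $u_0\in C_c^\infty(\Omega)^2$. If
$u(t)\wto u_0$ as $t\to0$, the first supremum alone is at least $E_0$. A bound
of the sum by $E_0$ would force $D(u)=0$, and then $u_0$ would be a rigid
motion. Inequality \eqref{EI} is the sharp statement, being an equality for
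smooth solutions.
\end{remark}

By Lemma~\ref{frame} it suffices to construct a solution for the mapping
$A_\eta=\id+\cE\eta$, which we use from now on. We first remove the dependence
of the constraints on $\eta$. We then solve a Galerkin system, prove
compactness, and pass to the limit.

\section{Approximate solutions}

\subsection{Reduction to fixed constraints}

Fix $\beta\in C_c^\infty(\Gamma)$ with $\beta\ge0$ and $\int_\Gamma\beta=1$.
For $\zeta\in H^2_0(\Gamma)^2$ and $Q=(q,\psi)$ define
\begin{gather*}
\lambda=\int_0^L\psi\cdot\partial_z\zeta^\perp,\qquad
g(z)=\int_0^z\big(\psi\cdot\partial_z\zeta^\perp-\lambda\beta\big),\\
\Lambda(\zeta)Q=\Big((\adj\nabla\cE\zeta)\,q-\nabla^\perp\cE g,\ \
\lambda\beta N^0\Big),\qquad \Pi_\eta=I+\Lambda(\eta).
\end{gather*}
The adjugate of a $2\times2$ matrix is linear in its entries. Thus $\Lambda$
is linear in $\zeta$, and $I+\adj\nabla\cE\eta=\adj F=JF^{-1}$. So $\Pi_\eta$
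applies the Piola transform to $q$ and repairs the normal trace with the
stream function $\cE g$. The bump is there to make $g(L)=0$.

\begin{proposition}\label{P}
Let $Z$ be any of the spaces $X$, $H$, $Y'$.
\begin{enumerate}
\item[(a)] The linear map $\Lambda:H^2_0(\Gamma)^2\to\cL(Z)$ is compact.
\item[(b)] It extends to a compact linear map
$\Lambda:L^2(\Gamma)^2\to\cL(X,Y')$.
\item[(c)] For $\eta\in\cO$, the operator $\Pi_\eta$ is invertible on $Z$, and
$\Pi_\eta K_\eta=K_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A function in $W^{1,3}(\Omega)$ is a multiplier of $L^2$, of $H^1$ and, by
duality, of $(H^1)'$, with norm controlled by its $W^{1,3}$ norm. By
Lemma~\ref{ext}, the term $(\adj\nabla\cE\zeta)q$ therefore has the required
compactness, and for $q\in V$ it vanishes on $\Sigma$.

If $\psi\in L^2$, then $g\in H^1_0(\Gamma)$ and
\[
|\lambda|+\|g\|_{H^1}+\|\nabla\cE g\|_{L^2}
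\le C\|\zeta\|_{C^1}\|\psi\|_{L^2}.
\]
Since $H^2(\Gamma)$ embeds compactly in $C^1$, this settles $Z=H$ and $Z=Y'$.
If $\psi\in H^2_0$, then $g\in H^2_0(\Gamma)$ with
$\|g\|_{H^2}\le C\|\zeta\|_{H^2}\|\psi\|_{H^2}$. So $\nabla^\perp\cE g$ is in
$H^1$ and vanishes on $\Sigma$. Let $\zeta_k\wto0$ in $H^2_0$, with $\psi_k$
bounded in $H^2_0$. The two bounds give $\lambda_k\to0$ and $g_k\wto0$ in
$H^2_0$. Then $\cE g_k\to0$ in $H^2(\Omega)$ by Lemma~\ref{ext}, which settles
$Z=X$.

(b) We remove all derivatives from $\zeta$. First,
\[
\lambda=-\int_0^L\partial_z\psi\cdot\zeta^\perp,\qquad
g=\psi\cdot\zeta^\perp
-\int_0^z\big(\partial_z\psi\cdot\zeta^\perp+\lambda\beta\big).
\]
Hence $|\lambda|+\|g\|_{L^2}\le C\|\zeta\|_{L^2}\|\psi\|_{H^2}$. If
$\zeta_k\wto0$ in $L^2$ and $\psi_k$ is bounded in $H^2_0$, hence precompact
in $C^1$, then $\lambda_k\to0$ and $g_k\wto0$ in $L^2$. Next, for
$\xi\in H^2_0(\Gamma)$ and $f\in W^{1,3/2}(\Omega)$,
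\begin{equation}\label{parts}
\int_\Omega f\,\nabla\cE\xi=\int_\Gamma\xi f\,N^0-\int_\Omega\cE\xi\,\nabla f .
\end{equation}
Both the trace $W^{1,3/2}(\Omega)\to L^2(\Gamma)$ and
$\cE:L^2(\Gamma)\to L^3(\Omega)$ are compact. So the right side of
\eqref{parts} is bounded by $C\|\xi\|_{L^2}\|f\|_{W^{1,3/2}}$, and it tends to
zero, uniformly for bounded $f$, when $\xi\wto0$ in $L^2$.

The pairing of the first component of $\Lambda(\zeta)Q$ with
$\phi\in H^1(\Omega)^2$ is a sum of components of \eqref{parts}, with
$(\xi,f)=(\zeta_i,q_j\phi_l)$ or $(g,\phi_l)$. Since
$\|q_j\phi_l\|_{W^{1,3/2}}\le C\|q\|_{H^1}\|\phi\|_{H^1}$, assertion (b)
follows.

(c) The operator $\Pi_\eta$ is block triangular. Its first diagonal block is
multiplication by $\adj F$. The inverse matrix $J^{-1}F$ belongs to $W^{1,3}$
and equals $I$ on $\Sigma$, so this block is invertible. The second block is
the rank-one perturbation $\psi\mapsto\psi+\lambda(\psi)\beta N^0$ of the
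identity. It is invertible because
$|\lambda(\beta N^0)|\le\|\partial_z\eta\|_{L^\infty}\le\frac12$.

Let $(\tilde q,\tilde\psi)=\Pi_\eta(q,\psi)$ with $(q,\psi)\in X$. The columns
of $\adj F$ are divergence free, so
$\nabla\cdot\tilde q=J\,\nabla^\eta\cdot q$. On $\Gamma$ we have
\[
(\adj F)q\cdot N^0=q\cdot N^\eta,\qquad
\nabla^\perp\cE g\cdot N^0=g'=\psi\cdot(N^\eta-N^0)-\lambda\beta,\qquad
\tilde\psi\cdot N^0=\psi\cdot N^0+\lambda\beta .
\]
Therefore $(\tilde q-\tilde\psi)\cdot N^0=(q-\psi)\cdot N^\eta$. Thus
$(q,\psi)\in K_\eta$ if and only if $(\tilde q,\tilde\psi)\in K_0$.
\end{proof}

The set $\cO_M=\{\eta\in\cO:\|\eta\|_{H^2}\le M\}$ is compact in $H^{11/6}$,
and a sequence that converges in this set converges weakly in $H^2$.
Lemma~\ref{ext} and Proposition~\ref{P} therefore show that
\begin{equation}\label{cont}
\begin{gathered}
F^{\pm1},\,J\in W^{1,3}(\Omega)\quad\text{and}\quad\Pi_\eta^{\pm1}\in\cL(Z)\\
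\text{are bounded, uniformly continuous functions of }\eta\in\cO_M .
\end{gathered}
\end{equation}
Let $\cW=C([0,T];X)\cap H^1(0,T;Y')$.

\begin{lemma}\label{time}
Let $\eta\in W^{1,\infty}(0,T;L^2(\Gamma)^2)$ take values in $\cO_M$, and let
$v=\partial_t\eta$. Then $Q\mapsto B=\Pi_\eta Q$ is an isomorphism of $\cW$,
and
\begin{equation}\label{dQ}
\partial_tQ=\Pi_\eta^{-1}\big(\partial_tB-\Lambda(v)Q\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cont} it is an isomorphism of $C([0,T];X)$. Moreover,
\[
B(t)-B(s)=\Pi_{\eta(t)}\big(Q(t)-Q(s)\big)
+\Lambda\big(\eta(t)-\eta(s)\big)Q(s).
\]
By Proposition~\ref{P}(b), the last term has norm at most
$C|t-s|\,\|Q(s)\|_X$ in $Y'$. So $B\in H^1(0,T;Y')$ if and only if
$Q\in H^1(0,T;Y')$. Dividing by $t-s$ gives \eqref{dQ}, and with it the
equivalence of the norms.
\end{proof}

\subsection{The Galerkin scheme}

Let $(B_j)$ be an orthonormal basis of the closed subspace $K_0$ of $X$, and
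put $Q_j=\Pi_\eta^{-1}B_j\in K_\eta$. For fixed $n$ we seek $\eta$ and
$U=(u,v)=\sum_{j\le n}c_j(t)Q_j$ such that
\begin{equation}\label{gal}
\partial_t\eta=v,\qquad
\frac d{dt}m_\eta(U,Q_j)=m_\eta(U,\dot Q_j)+\cF_\eta(U,Q_j),\qquad j\le n .
\end{equation}
Initially $\eta(0)=\eta_0$, and $U(0)$ is the $m_{\eta_0}$-orthogonal
projection of $U_0$ onto the span of $Q_1(0),\dots,Q_n(0)$.

\begin{proposition}[Uniform energy estimates]\label{bounds}
There are $T\in(0,1]$ and $M$, independent of $n$, such that \eqref{gal} has a
solution $(U_n,\eta_n)$ on $[0,T]$. It satisfies \eqref{EI}, and
\begin{equation}\label{M}
\eta_n(t)\in\cO_M,\qquad\|U_n(t)\|_H\le M,\qquad\|u_n\|_{L^2(0,T;H^1)}\le M .
\end{equation}
\end{proposition}

\begin{proof}
The structure components of $Q_j$ and $B_j$ differ by a multiple of
$\beta N^0$. So $\eta-\eta_0$ is sought in a fixed finite-dimensional space.
The matrix $m_\eta(Q_i,Q_j)$ is positive definite, and
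$\partial_tQ_j=-\Pi_\eta^{-1}\Lambda(v)Q_j$. Hence \eqref{gal} is a system of
ordinary differential equations for $\eta$ and the momenta $m_\eta(U,Q_j)$.
Its right side is continuous in the unknowns and depends on $t$ only through
$R$. By Carath\'eodory's theorem it has a local solution, which continues as
long as it stays bounded and $\|\eta\|_{H^{11/6}}$ stays away from $\delta$.
This solution is absolutely continuous in the strong norms $X$ and $H^2_0$.

Multiplying \eqref{gal} by $c_j$ and summing, we get
\[
\frac d{dt}m_\eta(U,U)=m_\eta(U,\dot U)+\cF_\eta(U,U).
\]
On the other hand, $\partial_tJ=J\,\nabla^\eta\cdot w$, and \eqref{green} with
$f=|u|^2$ gives
\[
\frac12\frac d{dt}m_\eta(U,U)
=m_\eta(U,\dot U)+\frac{\rho_F}2\int_\Gamma(v\cdot N^\eta)|u|^2 .
\]
Subtraction yields $E'+\cD=\langle R,u\rangle$. Since $E(0)\le E_0$, we obtain
\eqref{EI}.

By \eqref{korn} and Young's inequality,
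\[
|\langle R,u\rangle|\le\mu\|D(u)\|^2_{L^2(\Omega^\eta)}
+\log(1+\varepsilon)\,E+C_\varepsilon\|R\|_{(H^1)'}^2 .
\]
The middle term is not needed if $R=0$ or if $V$ contains no nonzero rigid
motion. Gronwall's lemma now shows that \eqref{EI} implies \eqref{EI2} for
$t\le1$. With \eqref{korn}, this gives \eqref{M} on the part of $[0,1]$ where
the solution exists, with $M$ independent of $n$. By interpolation,
\begin{equation}\label{holder}
\|\eta(t)-\eta(s)\|_{H^{11/6}}
\le C\|\eta(t)-\eta(s)\|_{H^2}^{11/12}\|\eta(t)-\eta(s)\|_{L^2}^{1/12}
\le CM|t-s|^{1/12}.
\end{equation}
Choose $T\le1$ with $CMT^{1/12}\le\delta/4$. Then
$\|\eta\|_{H^{11/6}}\le3\delta/4$ up to time $T$, and the solution extends to
$[0,T]$.
\end{proof}

\section{Convergence of approximate solutions}

From here on, constants may depend on $M$, and subsequences are not relabeled.

\subsection{Weak and weak* convergence}

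By \eqref{M}, \eqref{holder} and the Arzel\`a--Ascoli theorem, along a
subsequence
\begin{equation}\label{wconv}
\eta_n\to\eta\ \text{ in }C([0,T];H^{11/6}),\qquad
U_n\wto U=(u,v)\ \text{ weakly* in }L^\infty(0,T;H)
\text{ and weakly in }L^2(0,T;Y).
\end{equation}
The limit satisfies \eqref{M}, $\partial_t\eta=v$ and $\eta(0)=\eta_0$. By
\eqref{cont}, $F_n^{\pm1}$, $J_n$ and $\Pi_{\eta_n}^{\pm1}$ converge uniformly
in time in the norms listed there, and $N^{\eta_n}\to N^\eta$ uniformly. In
particular $u\in L^2(0,T;V)$, $\nabla^\eta\cdot u=0$ and
$(u-v)\cdot N^\eta=0$.

We record one estimate. For $U\in Y$, the form $m_\eta(U,\cdot)$ extends to
$Y'$, because $J$ is a multiplier of $H^1$. We use this extension from now on.
Recall \eqref{w}, the embeddings of $H^1(\Omega)$ into $L^6(\Omega)$ and
$L^4(\Gamma)$, and Ladyzhenskaya's inequality
$\|u\|_{L^4}^2\le C\|u\|_{L^2}\|u\|_{H^1}$. For $\eta\in\cO_M$ and
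$\|U\|_H\le M$ they give
\begin{equation}\label{est}
|m_\eta(U,\dot Q)|+|\cF_\eta(U,Q)|
\le C\big(1+\|u\|_{H^1}\big)\|\partial_tQ\|_{Y'}
+C\big(1+\|u\|_{H^1}^{3/2}+\|R\|_{(H^1)'}\big)\|Q\|_X .
\end{equation}

\subsection{Compactness}

\begin{proposition}[Compactness]\label{compact}
Along a subsequence, $U_n(t)\wto U(t)$ in $H$ for every $t\in[0,T]$, for a
suitable representative of $U$. Moreover, $u_n\to u$ strongly in
$L^2(0,T;L^4(\Omega))$ and in $L^2(0,T;L^4(\Gamma))$.
\end{proposition}

\begin{proof}
Fix $j$. By \eqref{cont} and \eqref{dQ}, $\Pi_{\eta_n}^{-1}B_j$ is bounded in
$L^\infty(0,T;X)$ and its time derivative is bounded in $L^\infty(0,T;Y')$. By
\eqref{gal} and \eqref{est}, the scalar functions
\[
p_{n,j}=m_{\eta_n}\big(U_n,\Pi_{\eta_n}^{-1}B_j\big),\qquad n\ge j,
\]
are therefore bounded in $W^{1,4/3}(0,T)$. Along a diagonal subsequence,
$p_{n,j}\to p_j$ uniformly for each $j$.

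Fix $t$, and let $W$ be a weak limit point in $H$ of the bounded sequence
$U_n(t)$. Let $\overline{K_0}$ be the closure of $K_0$ in $H$. We have
$\Pi_{\eta_n(t)}U_n(t)\in K_0$, and
$\Pi_{\eta_n(t)}^{\pm1}\to\Pi_{\eta(t)}^{\pm1}$ in $\cL(H)$. Hence
\[
W\in\Pi_{\eta(t)}^{-1}\overline{K_0},\qquad
m_{\eta(t)}\big(W,\Pi_{\eta(t)}^{-1}B_j\big)=p_j(t)\quad\text{for all }j .
\]
These conditions determine $W$, since $m_{\eta(t)}$ is an equivalent scalar
product on $H$ and the vectors $\Pi_{\eta(t)}^{-1}B_j$ span a dense subspace
of $\Pi_{\eta(t)}^{-1}\overline{K_0}$. So the whole sequence $U_n(t)$
converges weakly. By bounded convergence, its limit is a representative of
$U$.

The embedding $L^2(\Omega)\subset H^1(\Omega)'$ is compact. Hence
$u_n(t)\to u(t)$ in $(H^1)'$ for every $t$, and so $u_n\to u$ in
$L^2(0,T;(H^1)')$. Apply Ehrling's inequality on the fixed domain,
\[
\|f\|_{L^4(\Omega)}+\|f\|_{L^4(\Gamma)}
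\le\theta\|f\|_{H^1}+C_\theta\|f\|_{(H^1)'},\qquad\theta>0,
\]
to $f=u_n-u$. Take $L^2$ norms in time, use \eqref{M}, and let $n\to\infty$
and then $\theta\to0$.
\end{proof}

\section{The limiting problem}

\subsection{Passage to the limit}

Let $B$ be a Lipschitz function of $t$ with values in the span of
$B_1,\dots,B_k$, and with $B(T)=0$. Put $Q^n=\Pi_{\eta_n}^{-1}B$ and
$Q=\Pi_\eta^{-1}B$. For $n\ge k$, we multiply \eqref{gal} by the coefficients
of $B$, sum, and integrate by parts in time:
\begin{equation}\label{approx}
\int_0^T\big(m_{\eta_n}(U_n,\dot Q^n)+\cF_{\eta_n}(U_n,Q^n)\big)\,dt
+m_{\eta_0}(U_0,Q(0))=0 .
\end{equation}
By \eqref{cont}, $Q^n\to Q$ in $C([0,T];X)$. For every $t$ we have
$v_n(t)\wto v(t)$ in $L^2(\Gamma)^2$. The compactness of $\cE$ and of
$\Lambda$ turns this into
\[
w_n(t)\to w(t)\ \text{ in }L^3(\Omega)^2,\qquad
\Lambda(v_n(t))\to\Lambda(v(t))\ \text{ in }\cL(X,Y'),
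\]
with bounds uniform in $t$ and $n$. By \eqref{dQ} and the inclusion
$L^{6/5}\subset(H^1)'$, it follows that $\dot Q^n\to\dot Q$ strongly in
$L^2(0,T;Y')$. Since $(J_nu_n,v_n)\wto(Ju,v)$ in $L^2(0,T;Y)$, the first term
of \eqref{approx} converges.

All geometric coefficients in $\cF_{\eta_n}$ converge uniformly. For the three
nonlinear terms, Proposition~\ref{compact} gives:
\begin{itemize}
\item $u_n\otimes u_n$ converges strongly in $L^1(0,T;L^2(\Omega))$, and is
paired with $\nabla q^n$, which converges strongly in
$L^\infty(0,T;L^2(\Omega))$;
\item $u_n\otimes q^n$ converges strongly in $L^2(0,T;L^2(\Omega))$, and is
paired with the weakly convergent $\nabla u_n$;
\item $u_n\cdot q^n$ converges strongly in $L^2(0,T;L^2(\Gamma))$, and is
paired with the weakly convergent $v_n$.
\end{itemize}
The other terms converge by \eqref{wconv} and the weak convergence of
$\eta_n(t)$ in $H^2_0$. Thus \eqref{weak2} holds for $Q=\Pi_\eta^{-1}B$.

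\subsection{Arbitrary test functions and the energy inequality}

Let $Q$ be any test function in Definition~\ref{def}. Then $Q\in\cW$. By
Lemma~\ref{time} and Proposition~\ref{P}(c), $B=\Pi_\eta Q$ belongs to $\cW$,
takes values in the fixed space $K_0$, and vanishes at $T$. Its piecewise
linear interpolants on finer and finer partitions converge to it in $\cW$,
their derivatives being the averages of $\partial_tB$ over the subintervals.
Approximating the nodal values by finite combinations of the $B_j$, we obtain
functions $B^{(l)}$ of the kind just considered, with $B^{(l)}\to B$ in $\cW$.
By Lemma~\ref{time}, $\Pi_\eta^{-1}B^{(l)}\to Q$ in $\cW$. By \eqref{est}, the
left side of \eqref{weak2} is a continuous linear functional on $\cW$. So
\eqref{weak2} holds for $Q$, and $(u,\eta)$ is a weak solution.

For every $t$ we have $U_n(t)\wto U(t)$ in $H$ and $\eta_n(t)\wto\eta(t)$ in
$H^2_0$. Together with \eqref{wconv} and the uniform convergence of the
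coefficients, weak lower semicontinuity lets us pass to the limit in
\eqref{EI}. We showed in the proof of Proposition~\ref{bounds} that \eqref{EI}
implies \eqref{EI2}. Both inequalities are independent of the ALE mapping, and
Lemma~\ref{frame} transfers the solution to the harmonic one. This proves
Theorem~\ref{main}.\qed

\section{Conclusions}

Once the constraints are transformed by $\Pi_\eta$, the FSI problem with
Navier slip can be solved in the same way as the Navier--Stokes equations on a
fixed domain. The effect of the moving boundary is contained in
Proposition~\ref{P}, whose proof rests on an averaging operator and
integration by parts. Two dimensions are used in the linearity of the
adjugate, in the stream function, and in the Sobolev embeddings, notably
$H^2(\Gamma)\subset C^1$. As in \cite{MC16}, the result is local in time, and
we make no claim about three dimensions or about contact.

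\end{document}
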